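# Sharp query thresholds for quantum channel tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of queries needed to learn a quantum channel in diamond distance was determined up to constant factors in the work of Mele and Bittel (2025), Chen et al. (2026) and Chen and Oufkir (2026). This paper finds the constant for channels on a $d$-dimensional system with Kraus rank at most $r$, where $2\le r=o(d^2/\log d)$. As $d\to\infty$ and $\varepsilon\to0$, the best probability of reaching distance $\varepsilon$ jumps from $0$ to $1$ at $(1+\sqrt{r-1})^2d^2/\varepsilon^2$ queries. The result extends to unequal input and output dimensions when the dilation rate is an integer. For nonunitary isometries of any dimensions, the limiting success probability is the distribution function of the largest eigenvalue of a Wishart matrix. The thresholds are attained by parallel protocols, and the converses hold for all adaptive protocols. The main tool is an Anderson-type inequality for Gaussian measures tilted by the squared modulus of a polynomial.

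## 1. Introduction

A noisy quantum device is described by a channel, which has to be estimated by running the device on chosen inputs and measuring the outputs. This task goes back to Chuang and Nielsen (1997) and Poyatos, Cirac and Zoller (1997). Its cost is the number of uses of the device, called queries. The usual loss is the diamond distance, which bounds the error of the estimate on every input, including entangled ones. Optimal orders were first found in special cases. See O'Donnell and Wright (2016) and Haah et al. (2017) for states, and Haah et al. (2023) for unitary channels.

For channels with input dimension $d$, output dimension $d'$ and Kraus rank at most $r$, Mele and Bittel (2025) and Chen et al. (2026) proved that $O(rdd'/\varepsilon^2)$ queries suffice. The latter authors gave a matching lower bound when the dilation rate $\tau=rd'/d$ is bounded away from $1$. The cases of $\tau$ close to $1$ and equal to $1$ were settled by Chen and Oufkir (2026) and He, Li and Yang (2026). All of these results leave a constant factor between the two bounds. Yoshida, Miyazaki and Murao (2025) obtained an exact constant for isometries under average fidelity, which is a quadratic loss. This paper obtains exact constants under the diamond distance, together with strong converses. The main results are Theorem 3 for isometries and Theorem 4 for noisy channels.

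Let $\mathcal O=\mathbb C^{d'}$ and $\mathcal E=\mathbb C^r$, and let $\mathcal V$ be the set of isometries $V:\mathbb C^d\to\mathcal O\otimes\mathcal E$. The channels under study are
$$\Phi_V(\rho)=\operatorname{tr}_{\mathcal E}(V\rho V^\dagger),\qquad V\in\mathcal V.$$
Put
$$D=rd',\qquad m=D-d,\qquad \kappa=\sqrt d+\sqrt m .$$
We assume $m\ge1$, that is, $\tau>1$. Note that $D\le\kappa^2\le2D$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Identity factors in tensor products are often omitted, and inner products are antilinear in the first argument.

The diamond distance is $\frac12\|\Phi-\Phi'\|_\diamond$. It satisfies
$$\tfrac12\|\Phi_V-\Phi_{V'}\|_\diamond\le\operatorname{dist}(V,V'):=\min_{\phi}\|V-e^{i\phi}V'\|.\tag{1}$$
A protocol makes $n$ queries, with arbitrary quantum operations between them, and returns a channel $\hat\Phi$ of any Kraus rank. It is *parallel* if all queries are made at once. Define
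$$p^*(n,\varepsilon)=\sup_{\text{protocols}}\ \inf_{V\in\mathcal V}\ \mathbb P\bigl(\tfrac12\|\hat\Phi-\Phi_V\|_\diamond\le\varepsilon\bigr),$$
which is nondecreasing in $n$.

All limits are taken along sequences in which $\varepsilon\to0$, while $d,d',r$ and $n$ may vary. The symbols $O_P$ and $o_P$ are uniform in the dimensions and in $V$. Let
$$n^*=\frac{d\kappa^2}{\varepsilon^2}=\frac{d^2(1+\sqrt{\tau-1})^2}{\varepsilon^2}.$$
We call $n^*$ a *sharp threshold* if, for each fixed $\delta\in(0,1)$, we have $p^*\to1$ when $n\ge(1+\delta)n^*$ and $p^*\to0$ when $n\le(1-\delta)n^*$. By monotonicity it is enough to study the range
$$n\ge c\,dD/\varepsilon^2\qquad\text{for a fixed }c>0.\tag{2}$$

Let $\gamma$ denote the standard complex Gaussian measure, with density proportional to $e^{-|z|^2}$. Let $G$ be an $m\times d$ matrix with law $\gamma$, and put
$$F(s)=\mathbb P(\|G\|^2\le s).$$
We use three standard facts about a $p\times q$ Gaussian matrix with $p\ge q$ [Bai and Silverstein (2010), Vershynin (2018)].

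- (G.1) All its singular values are $\sqrt p+O_P(\sqrt q)$. If $p\to\infty$, the largest is $(1+o_P(1))(\sqrt p+\sqrt q)$.
- (G.2) If $p\to\infty$ and $q/p\to a>0$, the empirical distribution of the singular values divided by $\sqrt p$ converges to a law whose support has right endpoint $1+\sqrt a$.
- (G.3) If $h$ is $K$-Lipschitz in the Frobenius norm, then $\mathbb P(h\le\mathbb Eh-s)\le e^{-s^2/K^2}$ for $s>0$.

Section 2 translates protocols into polynomials and back. Section 3 constructs the optimal protocol. Section 4 bounds the success probability of every protocol by a Gaussian probability. This bound is evaluated for isometries in Section 5 and for noisy channels in Section 6. Section 7 gives examples, and the Appendix proves the Gaussian inequality used in Section 4.

## 2. Polynomial measure

Let $dV$ be the invariant probability measure on $\mathcal V$. A *polynomial measure of degree $n$* is a probability measure $|f(V)|^2dV$, where $f$ is a homogeneous holomorphic polynomial of degree $n$ in the entries of $V$. This class is invariant under left multiplication by $U(D)$.

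A query to $\Phi_V$ can be simulated by applying $V$ and discarding $\mathcal E$. The first lemma therefore covers both kinds of access. It is an instance of the polynomial method of Beals et al. (2001).

**Lemma 1.** *Suppose the prior of $V$ is a polynomial measure of degree $k$, and a protocol makes $n$ queries to $V$. Then the posterior is a mixture of polynomial measures of degree $n+k$.*

*Proof.* Purify all operations and defer all measurements. The final state is then a vector depending linearly on $V^{\otimes n}$. These vectors span a finite-dimensional space, on which the final measurement has a nonnegative definite density with respect to its trace. Diagonalizing this density writes the likelihood of each outcome as $\sum_i|f_i(V)|^2$, with each $f_i$ homogeneous of degree $n$. The claim follows from Bayes' formula. ∎

For the reverse direction we need the following theorem of Chen et al. (2026); see also Girardi et al. (2025).

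> For every parallel protocol making $n$ queries to $V$, there is a parallel protocol making $n$ queries to $\Phi_V$ whose outcome has the law obtained by running the first protocol on $(I\otimes u)V$, with $u$ uniform on $U(r)$.

**Lemma 2.** *Suppose a polynomial measure of degree $n$ gives mass $p$ to $\{V:\operatorname{dist}(V,V_0)\le\varepsilon\}$ for some $V_0\in\mathcal V$. Then a parallel protocol with $n$ queries to $\Phi_V$ reaches diamond distance $\varepsilon$ with probability at least $p$, for every $V$.*

*Proof.* Let $v=\operatorname{vec}V\in\mathbb C^D\otimes\mathbb C^d$. Write $f(V)=\langle\xi,v^{\otimes n}\rangle$ with $\xi$ in the symmetric subspace. For $U\in U(D)$, put
$$\xi_U=(U^{\otimes n}\otimes I)\xi,\qquad \Omega=\int\xi_U\xi_U^\dagger\,dU.$$
By Schur–Weyl duality, the symmetric subspace is $\bigoplus_\lambda\mathcal Q_\lambda^D\otimes\mathcal Q_\lambda^d$, where the $\mathcal Q_\lambda^D$ are inequivalent irreducible representations of $U(D)$. Since $\Omega$ commutes with $U(D)$, it equals $\bigoplus_\lambda I\otimes\rho_\lambda$ with $\rho_\lambda\succeq0$.

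Let $\rho$ be the permutation invariant operator on $(\mathbb C^d)^{\otimes n}$ that acts as $\rho_\lambda$ on each copy of $\mathcal Q^d_\lambda$. Then $I\otimes\rho$ preserves the symmetric subspace and agrees with $\Omega$ there. Hence $\Omega\preceq I\otimes\rho$. Since $V^\dagger V=I$,
$$\operatorname{tr}\rho=\langle v^{\otimes n},\Omega v^{\otimes n}\rangle=\int|f(U^\dagger V)|^2dU=1 .$$

Parallel queries on a suitable input produce the state $\rho^{1/2}v^{\otimes n}$. Measure it with the operators $\rho^{-1/2}\xi_U\xi_U^\dagger\rho^{-1/2}dU$, where the inverse is taken on the support. These integrate to at most $I$, and the outcome $U$ has density $|f(U^\dagger V)|^2$. Thus $\hat V=UV_0$ satisfies $\operatorname{dist}(\hat V,V)\le\varepsilon$ with probability $p$, for every $V$. Now apply the quoted theorem, return $\Phi_{\hat V}$ and use (1). ∎

**Remark 1.** The passage to parallel protocols is the covariance argument of Chiribella, D'Ariano and Perinotti (2008), written in terms of polynomials. Yoshida, Miyazaki and Murao (2025) use such an argument for isometries.

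## 3. The two-stage protocol: A sufficient number of queries

The protocol spends almost all its queries on the range of $V$. Once the range is known, the remaining unitary can be applied repeatedly, and so it is much cheaper to learn. The use of powers for this purpose follows Haah et al. (2023). The next lemma adapts the Choi state estimator of Mele and Bittel (2025).

A *heralded use* of a contraction $C$ is an operation that, on input $x$, reports success with probability $\|Cx\|^2$ and then outputs $Cx/\|Cx\|$.

**Lemma 3.** *Let $C$ be a contraction on $\mathbb C^d$ with $\|C-U\|\le a\le1/4$ for some unitary $U$. From $2\ell$ heralded uses, where $\ell\to\infty$, one can obtain a unitary $\hat U$ with*
$$\operatorname{dist}(\hat U,U)=O(a)+O_P(d/\sqrt\ell).$$

*Proof.* The case $d=1$ is trivial. Otherwise apply each use to half of a maximally entangled state. Each succeeds with probability at least $9/16$. With probability $1-o(1)$ we thus obtain $\ell$ copies of $\psi=C/\|C\|_F$, viewed as a vector in $\mathbb C^{d^2}$.

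The covariant measurement of Hayashi (1998) returns a unit vector $\hat\psi$ with density proportional to $|\langle\hat\psi,\psi\rangle|^{2\ell}$. Up to a phase,
$$\hat\psi=\sqrt{1-\beta}\,\psi+\sqrt\beta\,\chi,\qquad \mathbb E\beta=\frac{d^2-1}{\ell+d^2},$$
where $\chi$ is uniform on the unit sphere of $\psi^\perp$. Writing $\chi$ as a normalized projection of a Gaussian matrix shows that its operator norm is $O_P(d^{-1/2})$. Also $\|\sqrt d\,\psi-U\|=O(a)$. Hence $\sqrt d\,\hat\psi$ is within the stated distance of $U$. Replacing it by a nearest unitary at most doubles the distance. ∎

**Theorem 1.** *Assume (2) and fix $\eta\in(0,1)$. There is a protocol with $n$ queries to $V$ that returns $\hat V\in\mathcal V$ with*
$$\mathbb P\bigl(\operatorname{dist}(\hat V,V)\le\varepsilon\bigr)\ge F\bigl((1-\eta)n\varepsilon^2/d\bigr)-o(1).\tag{3}$$

*Proof.* *The range.* Let $k=\lfloor(1-\eta/2)n/d\rfloor$. Applying $V^{\otimes d}$ to the antisymmetric state of $(\mathbb C^d)^{\otimes d}$ gives $\wedge V$, the exterior product of the columns of $V$. Prepare $k$ copies of this state.

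The vectors $(\wedge W)^{\otimes k}$, $W\in\mathcal V$, form the orbit of a highest weight vector. They span an irreducible representation of $U(D)$, so by Schur's lemma they define a measurement. Its outcome $W$ has density proportional to $|\det W^\dagger V|^{2k}$.

Let $\theta$ be the largest principal angle between the ranges of $W$ and $V$. To find its law, take $V=\binom I0$. A uniform subspace is the range of a Gaussian matrix $X=\binom{X_1}{X_2}$, and for this subspace
$$|\det W^\dagger V|^2=\frac{\det X_1^\dagger X_1}{\det X^\dagger X},\qquad \tan\theta=\|X_2X_1^{-1}\|.$$
The matrix $X^\dagger X$ is independent of the range of $X$. We therefore obtain the correct law of the range by tilting with $(\det X_1^\dagger X_1)^k$ alone. After this tilt, $X_2$ is distributed as $G$, and $X_1^\dagger X_1$ is Wishart with $d+k$ degrees of freedom. Since $k/d\to\infty$, (G.1) and (2) give
$$\tan\theta\le(1+o_P(1))\|G\|/\sqrt k=O_P(\varepsilon).\tag{4}$$

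*The unitary.* Write $A=W^\dagger V=U|A|$ with $U$ unitary. Then $\|A-U\|\le\sin^2\theta=O_P(\varepsilon^2)$, and
$$\|V-WU\|\le\sin\theta+\sin^2\theta.\tag{5}$$
One query gives a heralded use of $A$: apply $V$, measure the projection $WW^\dagger$, and on success apply $W^\dagger$.

Lemma 3 with $\ell=\lceil d^2/\varepsilon\rceil$ gives a unitary $U_1$ such that $R=e^{i\phi}U_1^\dagger U$ satisfies $\|R-I\|=O_P(\varepsilon^{1/2})$ for some $\phi$. Put $q=\lceil\varepsilon^{-1/4}\rceil$. The contraction $(U_1^\dagger A)^q$ is within $O_P(q\varepsilon^2)$ of $(U_1^\dagger U)^q$. Applying Lemma 3 to it with $\ell=\lceil d^2\varepsilon^{-13/8}\rceil$ gives $\hat U$ with
$$\operatorname{dist}(\hat U,R^q)=O_P(\varepsilon^{13/16}).$$

Choose the phase of $\hat U$ to minimize $\|\hat U-I\|$. Since $q\|R-I\|=o_P(1)$, we have $\|\hat U-e^{i\alpha}R^q\|=O_P(\varepsilon^{13/16})$ for some $\alpha=o_P(1)$. The principal logarithm is $2$-Lipschitz on $\{X:\|X-I\|\le1/2\}$, by its power series. Hence
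$$\|\log\hat U-i\alpha I-q\log R\|=O_P(\varepsilon^{13/16}).$$
It follows that $U_2=U_1\exp(q^{-1}\log\hat U)$ satisfies $\operatorname{dist}(U_2,U)=O_P(\varepsilon^{17/16})$.

This stage takes $O(d^2\varepsilon^{-15/8})=o(n)$ queries, so the total is eventually at most $n$. Return $\hat V=WU_2$. By (4) and (5),
$$\operatorname{dist}(\hat V,V)\le\|G\|/\sqrt k+o_P(\varepsilon),$$
which gives (3). ∎

**Corollary 1.** *Assume (2) and fix $\eta\in(0,1)$.*

(i) *For each $V_0\in\mathcal V$, some polynomial measure of degree $n$ gives the set $\{V:\operatorname{dist}(V,V_0)\le\varepsilon\}$ a mass at least equal to the right-hand side of (3).*

(ii) *We have $p^*(n,\varepsilon)\ge F((1-\eta)n\varepsilon^2/d)-o(1)$, and a parallel protocol achieves this bound.*

*Proof.* Run the protocol of Theorem 1 under the prior $dV$. The mean posterior mass of the ball around $\hat V$ satisfies (3). By Lemma 1, some polynomial measure of degree $n$ gives at least this mass to some ball. A left translation moves its center to $V_0$, which proves (i). Lemma 2 then gives (ii). ∎

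## 4. The Gaussian bound: A necessary condition for accurate estimation

By Lemma 1, a converse amounts to showing that polynomial measures cannot be too concentrated. We first move the question to Gaussian space.

**Lemma 4.** *Let $|f(V)|^2dV$ be a polynomial measure of degree $n$. There is a homogeneous polynomial $\tilde f$ of degree $n$ on $\mathbb C^{D\times d}$ such that $|\tilde f(X)|^2\gamma(dX)$ is a probability measure under which the range of $X$ has the same law as the range of $V$. Under this measure, $\|X\|_F^2$ has the Gamma distribution with shape $n+dD$.*

*Proof.* Decompose $f=\sum_\lambda f_\lambda$ into isotypic components under right multiplication by $GL(d)$. There are matrices $a_\lambda(V)$ with
$$f_\lambda(Vg)=\operatorname{tr}[a_\lambda(V)\pi_\lambda(g)],\qquad g\in GL(d),$$
where the $\pi_\lambda$ are inequivalent irreducible polynomial representations, unitary on $U(d)$.

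Under $\gamma$ we have $X=VR$, where $V$ is uniform, $R=(X^\dagger X)^{1/2}$ is independent of $V$, and the law of $R$ is invariant under unitary conjugation. Schur's lemma gives $\mathbb E\,\pi_\lambda(R)^2=e_\lambda I$ with $e_\lambda>0$. Put $\tilde f=\sum_\lambda e_\lambda^{-1/2}f_\lambda$. By Schur orthogonality,
$$\mathbb E_R\int_{U(d)}|\tilde f(VuR)|^2du=\sum_\lambda\frac{\mathbb E\|\pi_\lambda(R)a_\lambda(V)\|_F^2}{e_\lambda\dim\pi_\lambda}=\sum_\lambda\frac{\|a_\lambda(V)\|_F^2}{\dim\pi_\lambda}=\int_{U(d)}|f(Vu)|^2du .$$
The two ends are the densities of the two ranges. The last assertion follows from homogeneity, using polar coordinates. ∎

The next lemma is proved in the Appendix.

**Lemma 5.** *Let $f$ be a holomorphic polynomial on $\mathbb C^N$ with $\int|f|^2d\gamma=1$. For any family of complex linear forms $l_i$, any $b_i\in\mathbb C$ and any $t>0$,*
$$\int_{\{\sup_i|l_i(z)-b_i|\le t\}}|f|^2\,d\gamma\ \le\ \gamma\Bigl\{z:\sup_i|l_i(z)|\le t\Bigr\}.$$

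**Remark 2.** For $f=1$ this is a form of the inequality of Anderson (1955). The closest results we know are those of Hargé (2004), for convex functions under log-concave tilts, and Barthe and Cordero-Erausquin (2022). The latter show that two plurisubharmonic functions are positively correlated under $\gamma$ when one of them is circularly symmetric. This compares the means of a seminorm under $|f|^2\gamma$ and $\gamma$, whereas a strong converse needs its lower tail.

We now find linear forms that are controlled by the diamond distance. Fix $V_0\in\mathcal V$, let $P=I-V_0V_0^\dagger$, and identify the range $\mathcal M$ of $P$ with $\mathbb C^m$. Let $\mathcal R=\mathbb C^D$ be a reference system. A *test* consists of a unit vector $\psi\in\mathbb C^d\otimes\mathcal R$ and a vector $w\in\mathcal M\otimes\mathcal R$ such that, with $y=V_0\psi$:

- (T.1) $\langle w,\Lambda y\rangle=0$ for every operator $\Lambda$ on $\mathcal E$.
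- (T.2) $\langle w,\sigma w\rangle\le\langle y,\sigma y\rangle$ for every $\sigma\succeq0$ on $\mathcal E$.

For $B:\mathbb C^d\to\mathcal M$, define the seminorm
$$\nu(B)=\sup_{\text{tests}}|\langle w,B\psi\rangle|.$$
By (T.2) we have $\|w\|\le1$, so $\nu(B)\le\|B\|$. When $V_0^\dagger V$ is invertible, put
$$T(V)=PV(V_0^\dagger V)^{-1}.$$
This matrix depends only on the range of $V$.

**Lemma 6.** *For every channel $\hat\Phi$ there are numbers $b(\psi,w)$ with the following property. If $\operatorname{dist}(V,V_0)\le\theta\le1/2$, then every test satisfies*
$$|\langle w,T(V)\psi\rangle-b(\psi,w)|\le\tfrac12\|\Phi_V-\hat\Phi\|_\diamond+3\theta^2 .$$

*Proof.* Arrange $y$ and $w$ as matrices $Y$ and $Y'$, with rows indexed by $\mathcal O\otimes\mathcal R$ and columns by $\mathcal E$. Let $Q$ project onto the column space of $Y$. Condition (T.2) says that $Y'^\dagger Y'\preceq Y^\dagger Y$, so $Y'=MY$ for a contraction $M$. Condition (T.1) says that $QY'=0$, so we may take $M=(I-Q)MQ$. Thus $My=w$ and $M^\dagger y=0$.

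Also $\|e^{i\phi}M+e^{-i\phi}M^\dagger\|\le1$ for all $\phi$. Therefore $|\operatorname{tr}M^\dagger\Delta|\le\frac12\|\Delta\|_1$ for Hermitian $\Delta$. With $b(\psi,w)=\operatorname{tr}[M^\dagger(\hat\Phi\otimes\mathrm{id})(\psi\psi^\dagger)]$, this gives
$$|\langle MV\psi,V\psi\rangle-b(\psi,w)|\le\tfrac12\|\Phi_V-\hat\Phi\|_\diamond .$$

Choose the phase of $V$ so that $E=V-V_0$ has norm at most $\theta$. Expanding,
$$\langle MV\psi,V\psi\rangle=\langle w,PV\psi\rangle+\langle ME\psi,E\psi\rangle .$$
The last term has modulus at most $\theta^2$. Finally $\|T(V)\|\le2\theta$, so
$$\|T(V)-PV\|=\|T(V)(I-V_0^\dagger V)\|\le2\theta^2.$$
The three estimates together prove the lemma. ∎

**Theorem 2.** *Assume (2) and fix $\eta>0$. For any choice of $V_0$,*
$$p^*(n,\varepsilon)\le\sup_S\ \mathbb P\bigl(\nu(GS^{-1/2})\le(1+\eta)\varepsilon\bigr)+o(1),\tag{6}$$
*where $S$ ranges over positive definite $d\times d$ matrices with $\operatorname{tr}S\le(1+\eta)n$. The bound also holds for protocols that query $V$ itself.*

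*Proof.* Let $\theta=\varepsilon^{3/4}$ and $k=\lceil dD\varepsilon^{-7/4}\rceil$. Then $k=o(n)$ and $k\theta^2/(dD)\to\infty$. By Corollary 1(i), applied with accuracy $\theta$, some polynomial measure of degree $k$ gives mass $1-o(1)$ to $\{\operatorname{dist}(V,V_0)\le\theta\}$. Take it as the prior. The worst-case success probability of a protocol is at most its average under this prior.

Fix an outcome, and hence $\hat\Phi$. Suppose the protocol succeeds and $\operatorname{dist}(V,V_0)\le\theta$. For small $\varepsilon$, Lemma 6 gives
$$\sup_{\text{tests}}|\langle w,T(V)\psi\rangle-b(\psi,w)|\le(1+\eta)\varepsilon.\tag{7}$$
By Lemma 1, it suffices to bound the probability of (7) uniformly over polynomial measures of degree $n+k$.

The event (7) depends only on the range of $V$, so Lemma 4 applies. Write $X_1=V_0^\dagger X$ and $X_2=PX$, so that $T=X_2X_1^{-1}$, and put $S=X_1X_1^\dagger$. The variable $\|X\|_F^2$ is Gamma with shape $n+k+dD=(1+o(1))n$. Hence $\operatorname{tr}S\le(1+\eta)n$ with probability $1-o(1)$.

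Given $X_1$, the density of $X_2$ with respect to $\gamma$ is the squared modulus of a holomorphic polynomial. By Lemma 5, the conditional probability of (7) is at most
$$\mathbb P\bigl(\nu(GX_1^{-1})\le(1+\eta)\varepsilon\bigr).$$
Since $GX_1^{-1}$ has the law of $GS^{-1/2}$, this proves (6). ∎

## 5. Isometry model

Here $r=1$ and $d'=D>d$. Every pair of unit vectors $\psi,w$ is then a test, so $\nu(B)=\|B\|$. The following lemma shows that the best $S$ in (6) is a scalar matrix. It holds for all $m,d$ and is used again in Section 6.

**Lemma 7.** *For fixed matrices $\Gamma_1\succeq0$, $\Gamma_2\succeq0$ and $L$,*
$$\mathbb P\left\{\begin{pmatrix}\Gamma_1&G-L\\(G-L)^\dagger&\Gamma_2\end{pmatrix}\succeq0\right\}\le F\left(\frac{\operatorname{tr}\Gamma_1}{m}\cdot\frac{\operatorname{tr}\Gamma_2}{d}\right).$$

*Proof.* The event is a convex set in $(G,\Gamma_1,\Gamma_2,L)$. Marginals of log-concave functions are log-concave [Prékopa (1973)], so its probability is log-concave in $(\Gamma_1,\Gamma_2,L)$. The probability is unchanged when this triple is replaced by $(u\Gamma_1u^\dagger,v\Gamma_2v^\dagger,uLv^\dagger)$ with $u,v$ unitary. Averaging the triple over all signed permutation matrices $u,v$ therefore does not decrease it. The average has $L=0$ and scalar diagonal blocks with the same traces. For this triple the probability equals the right-hand side. ∎

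**Theorem 3.** *Let $r=1$ and $D>d$, and put $s=n\varepsilon^2/d$.*

(i) *Under (2), for every fixed $\eta\in(0,1)$,*
$$F((1-\eta)s)-o(1)\le p^*(n,\varepsilon)\le F((1+\eta)s)+o(1).$$

(ii) *If $d,D$ are fixed and $s\to s_0\in(0,\infty)$, then $p^*(n,\varepsilon)\to F(s_0)$.*

(iii) *If $D\to\infty$, then $n^*$ is a sharp threshold.*

*Proof.* The lower bound in (i) is Corollary 1(ii). For the upper bound, note that $\|GS^{-1/2}\|\le t$ is the event of Lemma 7 with $\Gamma_1=I$, $\Gamma_2=t^2S$ and $L=0$. Thus (6) gives $p^*\le F((1+\eta)^3s)+o(1)$, and $\eta$ is arbitrary.

Part (ii) follows from the continuity of $F$. Part (iii) follows because $\|G\|/\kappa\to1$ in probability, by (G.1). ∎

## 6. The threshold for integer dilation rate

For a noisy channel, part of the error in $V$ is discarded with the environment, so $\nu(B)$ can be much smaller than $\|B\|$. We show that for a suitable $V_0$ this saves nothing to first order. In this section we assume
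$$\tau\ge2\text{ is an integer},\qquad dd'\to\infty,\qquad r=o\bigl(dd'/\log(dd')\bigr).\tag{8}$$
Then $m\ge d$ and $m\to\infty$. When $d=d'$, the first condition just says that $r\ge2$.

Let $d_0=\gcd(d,d')$, $d=ad_0$ and $d'=bd_0$. Since $\tau=rb/a$ is an integer, $r=ar_0$ for an integer $r_0$. By (8), eventually $r_0\le bd_0^2$. The $d_0^2$ Weyl operators on $\mathbb C^{d_0}$, the products of powers of the shift and clock matrices, are orthogonal in the trace inner product and commute up to phases. Choose $r_0$ distinct pairs $(\beta_i,Z_i)$, where $1\le\beta_i\le b$ and $Z_i$ is a Weyl operator.

Identify $\mathbb C^d=\mathbb C^a\otimes\mathbb C^{d_0}$, $\mathcal O=\mathbb C^b\otimes\mathbb C^{d_0}$ and $\mathcal E=\mathbb C^a\otimes\mathbb C^{r_0}$. Define
$$V_0(x\otimes z)=r_0^{-1/2}\sum_{i=1}^{r_0}(e_{\beta_i}\otimes Z_iz)\otimes(x\otimes e_i).$$
Orthogonality of the Weyl operators gives
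$$\operatorname{tr}_{\mathcal O}(V_0V_0^\dagger)=(d/r)I.\tag{9}$$

Let $\mathcal H$ be the set of tensor products of a Weyl operator on $\mathbb C^a$ and one on $\mathbb C^{d_0}$. The average of $hXh^\dagger$ over $h\in\mathcal H$ is $(\operatorname{tr}X/d)I$. By the commutation relations, each $h\in\mathcal H$ satisfies $V_0h=u_hV_0$, where $u_h$ is a product of a unitary on $\mathcal O$ and a unitary on $\mathcal E$. Then $u_h$ preserves $\mathcal M$, and $(\psi,w)\mapsto(h\psi,u_hw)$ is a bijection of the tests. Hence
$$\nu(u_hBh^\dagger)=\nu(B),\qquad h\in\mathcal H.\tag{10}$$

**Lemma 8.** *Under (8), this choice of $V_0$ gives $\mathbb E\,\nu(G)\ge(1-o(1))\kappa$.*

*Proof.* Fix $\delta\in(0,1)$ and put $t=(1-\delta)\kappa$. It suffices to show that $\mathbb P(\nu(G)\le t)\to0$.

As with the diamond norm itself [Watrous (2009)], $2\nu(G)$ is the value of a semidefinite program. The variable is the partial trace over $\mathcal R$ of $\binom w\psi\binom w\psi^\dagger$, which can be any nonnegative definite operator on $\mathcal M\oplus\mathbb C^d$. The objective $2\operatorname{Re}\langle w,G\psi\rangle$, the normalization of $\psi$ and (T.1) are linear in this variable, and (T.2) is a linear matrix inequality. By (9), the point $\operatorname{diag}(\alpha I,I/d)$ is strictly feasible for small $\alpha>0$. Thus strong duality holds and the dual optimum is attained.

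Let $\Lambda$ and $\sigma\succeq0$ be the multipliers of (T.1) and (T.2). If $\nu(G)\le t$, they can be chosen so that
$$\begin{pmatrix}P\sigma P&G-L\\(G-L)^\dagger&2tI-V_0^\dagger\sigma V_0\end{pmatrix}\succeq0,\qquad L=P\Lambda V_0.\tag{11}$$
Put $\bar\sigma=\operatorname{tr}\sigma/r$. By (9), the diagonal blocks have traces $m\bar\sigma$ and $d(2t-\bar\sigma)$. Therefore $\|\sigma\|_F\le\operatorname{tr}\sigma\le2r\kappa$. The $2\times2$ principal minors of (11) give
$$\|G-L\|_F^2\le md\,\bar\sigma(2t-\bar\sigma)\le md\kappa^2.$$
Outside an event of probability at most $\kappa^{-2}$ we also have $\|G\|_F^2\le md\kappa^2$, and then $\|L\|_F\le2\kappa\sqrt{md}$.

The matrices $\sigma$ and $L$ lie in fixed real vector spaces of dimensions $r^2$ and at most $2r^2$. Cover their possible values by nets of mesh $\delta\kappa/8$ in the Frobenius norm. By the volume bound, at most $(33D/\delta)^{3r^2}$ pairs are needed.

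Rounding $(\sigma,L)$ to the nets changes the matrix in (11) by at most $\delta\kappa/4$ in operator norm. So (11) holds for the rounded pair after $(\delta\kappa/4)I$ is added. The normalized traces of the diagonal blocks then sum to $2t+\delta\kappa/2$, so their product is at most $(1-3\delta/4)^2\kappa^2$. Lemma 7 and a union bound yield
$$\mathbb P(\nu(G)\le t)\le\kappa^{-2}+(33D/\delta)^{3r^2}\,\mathbb P\bigl(\|G\|\le(1-3\delta/4)\kappa\bigr).\tag{12}$$

We may pass to a subsequence along which $d/m$ converges. Let $H$ be the mean of the $\lceil\zeta d\rceil$ largest singular values of $G$. For a small fixed $\zeta>0$, eventually $\mathbb EH\ge(1-\delta/2)\kappa$. This follows from (G.1) if $d/m\to0$, and from (G.2) otherwise.

Now $H\le\|G\|$, and $H$ is $(\zeta d)^{-1/2}$-Lipschitz. By (G.3), the last probability in (12) is at most $\exp(-\zeta\delta^2dD/16)$. Since $dD=rdd'$, condition (8) gives $r^2\log D=o(dD)$. Hence the right-hand side of (12) tends to zero. ∎

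**Theorem 4.** *Under (8),*
$$n^*=\frac{d^2(1+\sqrt{\tau-1})^2}{\varepsilon^2}$$
*is a sharp threshold. In particular, for channels on $\mathbb C^d$ with Kraus rank at most $r$, where $d\to\infty$ and $2\le r=o(d^2/\log d)$, the sharp threshold is*
$$\frac{(1+\sqrt{r-1})^2d^2}{\varepsilon^2}.$$

*Proof.* If $n\ge(1+\delta)n^*$, then $p^*\to1$ by Corollary 1(ii) and (G.1).

Now let $n=\lfloor(1-\delta)n^*\rfloor$, and fix $\eta>0$ with
$$(1+\eta)\sqrt{1-\delta}<(1+2\eta)^{-1/2}.\tag{13}$$
Take any $S$ in (6) and put $S'=S+\eta(n/d)I$. The matrix $GS^{-1/2}$ is distributed as $GS'^{-1/2}$ plus an independent Gaussian matrix. Anderson's inequality therefore bounds the probability in (6) by
$$\mathbb P\bigl(J\le(1+\eta)\sqrt{1-\delta}\,\kappa\bigr),\qquad J=\sqrt{n/d}\ \nu(GS'^{-1/2}).\tag{14}$$

By (10) and the unitary invariance of $G$, the mean of $\nu(GhS'^{-1/2}h^\dagger)$ is the same for all $h\in\mathcal H$. Average over $h$, and use the convexity of $\nu$ and then that of $x\mapsto x^{-1/2}$. This gives
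$$\mathbb E\,\nu(GS'^{-1/2})\ge\frac{\operatorname{tr}S'^{-1/2}}{d}\,\mathbb E\,\nu(G)\ge\Bigl(\frac{\operatorname{tr}S'}{d}\Bigr)^{-1/2}\mathbb E\,\nu(G).$$
Since $\operatorname{tr}S'\le(1+2\eta)n$, Lemma 8 yields
$$\mathbb EJ\ge(1-o(1))(1+2\eta)^{-1/2}\kappa .$$

As a function of $G$, the variable $J$ is $\eta^{-1/2}$-Lipschitz, because $\nu\le\|\cdot\|$ and $S'\succeq\eta(n/d)I$. By (13), (G.3) and $\kappa\to\infty$, the probability (14) tends to zero uniformly in $S$. Theorem 2 now gives $p^*\to0$. ∎

**Remark 3.** The threshold is attained by parallel queries to the channel, while the converse allows adaptive queries to its dilation. Under (8), neither adaptivity nor access to the environment improves the leading constant.

**Remark 4.** Corollary 1(ii) does not use (8). Thus $(1+o(1))n^*$ queries suffice whenever $\tau>1$ and $D\to\infty$. We have not proved a matching converse for ranks beyond (8), or for noninteger $\tau$ with $r\ge2$.

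## 7. Examples

We start with channels on $\mathbb C^d$ for large $d$. Theorem 4 gives the following thresholds.

| Kraus rank $r$ | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|
| $n^*\varepsilon^2/d^2$ | 4 | 5.83 | 7.46 | 9 | 16 |

The constant in front of $rd^2/\varepsilon^2$ is $1+2\sqrt{r-1}/r$. It equals $2$ at rank two and decreases to $1$ as the rank grows. For a given input dimension, the threshold depends on $d'$ and $r$ only through $\tau$. For instance, channels from $q$ qubits to $q-1$ qubits with Kraus rank four have $\tau=2$, so their threshold is again $4d^2/\varepsilon^2$, with $d=2^q$.

For isometries, Theorem 3(ii) applies in small dimensions as well. For a qubit embedded in a qutrit, $(d,D)=(2,3)$ and
$$F(s)=1-(1+s)e^{-s}.$$
Success probability $0.95$ then requires about $9.5/\varepsilon^2$ queries as $\varepsilon\to0$. For a qubit encoded in two qubits, $(d,D)=(2,4)$ and
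$$F(s)=1-(2+s^2)e^{-s}+e^{-2s}.$$
The corresponding number is about $13.8/\varepsilon^2$.

Finally, take $D=d+1$, so that the device can leak into one extra level. Here $\|G\|^2$ is Gamma with shape $d$, and for large $d$ the threshold is $(1+o(1))d^2/\varepsilon^2$. A single extra level thus costs a quarter as much as $d$ extra levels.

## Appendix: The proof of Lemma 5

Call a set or function *circled* if it is invariant under $z\mapsto e^{i\theta}z$. Step 1 uses the $L^2$ method of Hörmander (1965). The idea of improving a spectral gap through the symmetry of derivatives appears in Cordero-Erausquin, Fradelizi and Maurey (2004).

*Step 1: A spectral gap.* Let $\varphi\ge0$ be smooth, convex and circled. Put $\Psi=|z|^2+\varphi$, and let $\mu$ be the probability measure with density proportional to $e^{-\Psi}$. In this step, norms and adjoints refer to $L^2(\mu)$.

Say that $u$ has *charge $j$* if $u(e^{i\theta}z)=e^{ij\theta}u(z)$. Write $\partial_a=\partial/\partial z_a$ and $\|\partial u\|^2=\sum_a\|\partial_au\|^2$. We claim that
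$$j\|u\|^2\le\|\partial u\|^2\tag{15}$$
for every smooth $u$ of charge $j\ge0$ with $u,\partial u\in L^2(\mu)$. This is trivial for $j=0$. Let $j\ge1$ and assume it for $j-1$.

The adjoint of $\partial_a$ is $\partial_a^*=-\bar\partial_a+\bar\partial_a\Psi$, and $[\partial_b,\partial_a^*]=\partial_b\bar\partial_a\Psi$. The elliptic operator $\Box=\sum_a\partial_a^*\partial_a$ preserves charge. Let $v$ be smooth, compactly supported and of charge $j$. Then $v_a=\partial_av$ has charge $j-1$, and
$$\|\Box v\|^2=\sum_{a,b}\int(\partial_b\bar\partial_a\Psi)\,v_a\bar v_b\,d\mu+\sum_a\|\partial v_a\|^2\ge\|\partial v\|^2+(j-1)\|\partial v\|^2 .$$
Here we used the induction hypothesis and the fact that the complex Hessian of $\Psi$ is at least $I$. Consequently
$$|\langle u,\Box v\rangle|=|\langle\partial u,\partial v\rangle|\le j^{-1/2}\|\partial u\|\,\|\Box v\| .$$
This gives (15), provided the functions $\Box v$ are dense among the $L^2$ functions of charge $j$.

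Suppose $w$ has charge $j$ and is orthogonal to all of them. Different charges are orthogonal, so $\Box w=0$ as a distribution, and $w$ is smooth by ellipticity. For a real, smooth, compactly supported $\chi$, the identity $\langle\Box w,\chi^2w\rangle=0$ gives
$$\|\chi\,\partial w\|\le2\|w\,\partial\chi\|.$$
Letting $\chi\uparrow1$ with $\partial\chi\to0$ uniformly shows that $\partial w=0$. Thus $w$ is antiholomorphic, and its Taylor series contains only nonpositive charges. Hence $w=0$, and (15) is proved.

*Step 2: Circled convex sets.* Let $f$ be a homogeneous holomorphic polynomial of degree $j$. Applying (15) to $f$ and its successive derivatives gives
$$\int|f|^2d\mu\le\frac1{j!}\sum_{a_1,\dots,a_j}|\partial_{a_1}\cdots\partial_{a_j}f|^2=\int|f|^2d\gamma .$$
The equality holds because monomials are orthogonal under $\gamma$, with $\int|z^\alpha|^2d\gamma=\alpha!$. Homogeneous parts are orthogonal under both measures, so $\int|f|^2d\mu\le\int|f|^2d\gamma$ for every holomorphic polynomial.

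Let $K$ be nonempty, closed, convex and circled. Take for $\varphi$ the convolution of $k$ times the Euclidean distance to $K$ with a radial mollifier of radius $k^{-2}$. As $k\to\infty$, $e^{-\varphi}$ converges pointwise to the indicator of $K$. Dominated convergence gives
$$\int_K|f|^2d\gamma\le\gamma(K)\int|f|^2d\gamma.\tag{16}$$

*Step 3: The shifts.* Let $f,l_i,b_i,t$ be as in the lemma. Fix $t'>t$ and a large integer $k\ge\deg f$. Add a coordinate $w\in\mathbb C$, write $\zeta=w/\sqrt k$, and define
$$K=\Bigl\{(z,w):\sup_i|l_i(z)-\zeta b_i|\le t'\Bigr\},\qquad f_k(z,w)=\zeta^kf(z/\zeta).$$
The set $K$ is closed, convex and circled, and $f_k$ is a holomorphic polynomial.

Let $K_w$ be the section of $K$ at $w$. Then $\frac12(K_w-K_w)\subset K_0$. The log-concavity and symmetry of $\gamma$ give $\gamma(K_w)\le\gamma(K_0)$. By (16), the probability measure proportional to $|f_k|^2\gamma$ therefore gives $K$ a mass of at most
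$$\gamma(K_0)=\gamma\Bigl\{\sup_i|l_i|\le t'\Bigr\}.$$

Under this measure, put $x=z/\zeta$. The joint density of $(x,\zeta)$ is proportional to
$$|f(x)|^2\,|\zeta|^{2k+2N}\exp\{-|\zeta|^2(k+|x|^2)\}.$$
The marginal density of $x$ is thus proportional to $|f(x)|^2(1+|x|^2/k)^{-k-N-1}$. By dominated convergence, this law tends to $|f|^2\gamma$ in total variation as $k\to\infty$. Given $x$, the variable $|\zeta|^2$ is Gamma with shape $k+N+1$ and rate $k+|x|^2$. Hence $|\zeta|\to1$ in probability.

In these coordinates, $K$ is the event $|\zeta|\sup_i|l_i(x)-b_i|\le t'$. Letting $k\to\infty$ gives
$$\int_{\{\sup_i|l_i(x)-b_i|\le t\}}|f|^2d\gamma\le\gamma\Bigl\{\sup_i|l_i|\le t'\Bigr\}.$$
The lemma follows on letting $t'\downarrow t$. ∎
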